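\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newcommand{\CO}{\mathcal{O}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\spf}{Spf}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem*{ex}{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{defn}{Definition}

\title{Projective Normality of Adjoint Bundles on $T$-Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give effective criteria for an adjoint line bundle on a smooth projective $T$-variety of arbitrary complexity to be projectively normal, to be Koszul, or to satisfy property $N_p$. When the fixed points are isolated, the bounds depend only on the dimension and on relations among two or three tangent weights, which we call resonances. We deduce Mukai's conjecture on projective normality for non-resonant actions whose polarization is very ample on the fixed components. This covers all smooth rational complexity-one $T$-varieties except those having a fixed point of one of two explicit types.
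\end{abstract}

\section*{Introduction}
Ilten and S\"u\ss{} \cite{IS} encode a polarized complexity-one $T$-variety in a divisorial polytope, and give a finite procedure which decides whether a given embedding is projectively normal. One would like to know the answer beforehand, from numerical data and in any complexity. For smooth toric varieties, Oda conjectured that every ample line bundle is projectively normal; see \cite{CL} for dimension three and \cite{Gub} for polytopes with long edges. Nothing of this kind survives in complexity one, since arbitrarily many multiples of an ample divisor on a smooth rational $\C^*$-surface can have base points \cite{AI}.

This leads one to adjoint bundles. Let $X$ be a smooth complex projective variety of dimension $n$, with $L$ ample and $N$ nef. Mukai's conjecture asks that $K_X+(n+2+p)L+N$ satisfy property $N_p$; the case $p=0$ is projective normality. Ein and Lazarsfeld \cite{EL} proved this for very ample $L$, and Bangere and Lacini \cite{BL} for base point free $L$ and $N=0$. Caucci and Park \cite{CP} have recently disproved the case $p=0$ in general, and their examples of dimension at least three carry a $\C^*$-action.

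Our main result says that, in the presence of a torus action, very ampleness of $L$ is needed only on the fixed locus. The price is a factor $\rho(X)\geq 1$ which is read off the weights at the fixed points. It is finite whenever the fixed points are isolated. It equals one if at each fixed point
\begin{enumerate}
\item nonzero weights lying on a common ray are equal;
\item there are no weights $\alpha,\beta,\gamma$, with $\alpha$ and $\gamma$ linearly independent, such that $k\alpha=\beta+r\gamma$ for integers $r\geq k\geq 2$.
\end{enumerate}

\begin{thm*}
Let $X$ be a smooth projective $T$-variety of dimension $n$. Let $N$ be nef, and let $L$ be ample on $X$ and very ample on each component of $X^T$. Then the section ring of $K_X+mL+N$ is generated in degree one for $m>\rho(X)n$, is Koszul for $m>2\rho(X)n$, and satisfies $N_p$ for $m>(p+1)\rho(X)n$. If $\rho(X)=1$, then $K_X+(n+2)L+N$ is very ample and projectively normal.
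\end{thm*}

The hypothesis on the fixed locus is automatic if its components are points or rational curves. In particular, it does not force $L$, or any bounded multiple of $L$, to be base point free.

The passage from positivity along the diagonal of $X\times X$ to generators and syzygies is a known technique; see \cite{BEL,IM,Ina}, and \cite{HT,LPP} for abelian varieties. Testing nefness and Seshadri constants on invariant curves is also familiar, for instance from the work of Hering, Musta\c{t}\u{a} and Payne on toric vector bundles \cite{HMP}. What has to be added is control over the positive normal directions of an invariant curve. On a toric variety each such direction is tangent to an invariant surface. In general it may be obstructed, as for the exceptional curves of Laufer \cite{Lau} and Ando \cite{Ando}. We show that an obstruction forces a resonance at both ends of the curve, and that these resonances bound the degree of the direction.

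Section \ref{sec:weights} introduces $\rho(X)$. In section \ref{sec:diag} we bound the Seshadri constant of the diagonal, and compute it when $\rho(X)=1$. Section \ref{sec:gen} converts this bound into statements on generators and relations. Section \ref{sec:one} specializes to complexity one.

We should say clearly what is not proved. We do not obtain Mukai's constant for all smooth complexity-one $T$-varieties. Two types of fixed points remain, and an example in section \ref{sec:one} shows that the method cannot remove the dependence on $\rho(X)$. For $p\geq 1$ our bound is in general larger than $n+2+p$.

\section{Weights and Resonances}\label{sec:weights}
Throughout, $T$ is a complex torus with character lattice $M$, acting on a smooth projective variety $X$ of dimension $n\geq 1$. The components of $X^T$ are smooth, and every line bundle on $X$ admits a linearization. The \emph{weights} at a fixed point $x$ are the characters occurring in $\mathfrak m_x/\mathfrak m_x^2$. They are constant along each fixed component. We can choose local coordinates $x_1,\ldots,x_n$ at $x$ which are eigenfunctions with these weights.

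\begin{defn}
Let $x\in X^T$. For each ray of $M_\QQ$ containing a nonzero weight at $x$, the weights on that ray generate a cyclic group. Its generator on the ray is called a \emph{step} at $x$. We define $\rho(x)$ to be the smallest number $\rho\geq 1$ such that for all weights $\alpha,\beta$ and all steps $\gamma$ at $x$:
\begin{enumerate}
\item if $\alpha=r\gamma$, then $r\leq\rho$;\label{item:two}
\item if $\alpha\notin\QQ\gamma$ and $k\alpha=\beta+r\gamma$ with integers $k\geq 2$, $r\geq 1$, then $r\leq\rho\cdot(k-1)$.\label{item:three}
\end{enumerate}
We make one exception. If $x$ is not isolated in $X^T$ and $k\alpha=\beta$ for nonzero weights $\alpha,\beta$ and an integer $k\geq2$, we put $\rho(x)=\infty$. The \emph{resonance} of $X$ is $\rho(X)=\max_{x\in X^T}\rho(x)$. The action is \emph{non-resonant} if $\rho(X)=1$.
\end{defn}

In \ref{item:three}, the triple $(\alpha,\beta,\gamma)$ determines $k$ and $r$. Thus $\rho(x)$ is finite apart from the stated exception.

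\begin{ex}
The following actions are non-resonant.
\begin{enumerate}
\item Equalized $\C^*$-actions, that is, those with all weights in $\{0,\pm1\}$.
\item Actions for which any set of at most three of the $n$ weights at a fixed point is linearly independent.
\item Actions for which the nonzero weights at each fixed point lie, with any multiplicities, in a reduced root system without a factor $G_2$.
\end{enumerate}
Only the last case needs comment. A relation $k\alpha=\beta+r\gamma$ takes place in a root system of type $A_1\times A_1$, $A_2$ or $B_2$. There, two independent roots have determinant $\pm1$ in the root lattice, except for two long roots of $B_2$, which have determinant $\pm 2$. By Cramer's rule, $r\geq k\geq2$ would require three pairwise independent long roots of $B_2$, and these do not exist.
\end{ex}

An irreducible invariant curve is either pointwise fixed or the closure of an orbit. In the second case we write its normalization as $\nu:\PP^1\to X$, where the coordinate $z$ on $\PP^1$ is an eigenfunction of some weight $\chi\neq 0$. In an equivariant projective embedding $\nu$ is given by monomials, so $\nu(0)$ and $\nu(\infty)$ are distinct fixed points.

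\begin{lemma}\label{lemma:step}
The character $\chi$ is a positive integral multiple of a step at $x=\nu(0)$. Consequently, conditions \ref{item:two} and \ref{item:three} hold for $\rho=\rho(x)$ with $\chi$ in place of $\gamma$. The same is true of $-\chi$ at $\nu(\infty)$.
\end{lemma}
\begin{proof}
If $x_i$ has weight $\alpha_i$, then $\nu^*x_i$ is zero or a multiple of $z^{d_i}$, where $d_i\geq1$ and $\alpha_i=d_i\chi$. The exponents $d_i$ which occur have no common factor, as $\nu$ is birational onto its image. Hence $\chi$ lies in the group generated by the weights on its ray. For $\nu(\infty)$, replace $z$ by $z^{-1}$.
\end{proof}

\section{The Seshadri Constant of the Diagonal}\label{sec:diag}
Let $\widetilde{X\times X}$ be the blow-up of $X\times X$ along the diagonal $\Delta$, with exceptional divisor $E$. We omit pullbacks from the notation, and use additive and multiplicative notation for line bundles interchangeably.

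\begin{defn}
For an ample line bundle $L$ on $X$, set
$$\delta(L)=\max\{t\geq 0\mid L\boxtimes L-tE\text{ is nef}\},\qquad \ell(L)=\min_C L\cdot C,$$
where $C$ runs over the irreducible curves in $X$. On a point we set $\delta=\infty$.
\end{defn}

Clearly $\delta(mL+N)\geq m\delta(L)$ for $N$ nef. If $L$ is very ample then $\delta(L)\geq1$, because the sections $s\boxtimes s'-s'\boxtimes s$ generate $\CI_\Delta\otimes(L\boxtimes L)$. For a smooth subvariety $F$, the strict transform of $F\times F$ is $\widetilde{F\times F}$, and $E$ restricts to its exceptional divisor. Thus $\delta(L)\leq\delta(L|_F)$. Finally, the curves $C\times\{x\}$ show that
\begin{equation}\label{eqn:seshadri}
L\cdot C\geq \delta(L)\cdot\mult_xC\qquad\text{for all }x\in C\subset X.
\end{equation}

\begin{thm}\label{thm:diag}
Let $L$ be ample on $X$. With $F$ running over the components of $X^T$, we have
$$\delta(L)\geq\min\Big\{\frac{\ell(L)}{\rho(X)},\ \min_F\delta(L|_F)\Big\}.$$
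If the action is non-resonant, then equality holds.
\end{thm}

The proof rests on three lemmas. We fix a linearization of $L$, and abbreviate $\ell=\ell(L)$ and $\rho=\rho(X)$. We may assume $\rho<\infty$.

\begin{lemma}\label{lemma:arc}
Let $T$ act on $\C[[y]]$, with $y$ of nonzero weight, and let $\varphi:\spf\C[[y]]\to X$ be equivariant and non-constant. Then for some $m>0$ there is an eigensection $s\in H^0(X,L^m)$ such that $\varphi^*s$ is nonzero and vanishes to order at least $m\ell$.
\end{lemma}
\begin{proof}
Take $L^m$ very ample, and choose a basis of eigensections $s_0,\ldots,s_h$ with $s_0(\varphi(0))\neq0$. Each $\varphi^*(s_i/s_0)$ is an eigenvector in $\C[[y]]$, so it has the form $c_iy^{j_i}$. These monomials satisfy the equations of $X\subset\PP^h$. They therefore define a non-constant morphism $\PP^1\to X$, on which $L^m$ has degree $j=\max\{j_i\mid c_i\neq0\}$. Thus $j\geq m\ell$, and we take for $s$ a section attaining the maximum.
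\end{proof}

\begin{lemma}[Unobstructed directions]\label{lemma:unobstructed}
Let $C$ be a smooth projective curve with a $T$-action, and let $S$ be the identity component of the kernel of this action. Let $\nu:C\to X$ be equivariant, and let $\CQ$ be an equivariant line bundle quotient of $\nu^*\Omega_X$ on whose fibers $S$ acts nontrivially. If
$$H^1(C,\nu^*T_X\otimes\CQ^k)^T=0\qquad\text{for all }k\geq2,$$
then $-\ell\cdot\deg\CQ\leq\deg\nu^*L$.
\end{lemma}
\begin{proof}
Let $C_k$ be the $k$-th infinitesimal neighborhood of the zero section in $\spec_C\bigoplus_{i\geq0}\CQ^i$. The surjection $\nu^*\Omega_X\to\CQ$ defines an equivariant morphism $C_1\to X$ extending $\nu$. Suppose it has been extended equivariantly to $C_{k-1}$. The ideal of $C_{k-1}$ in $C_k$ is $\CQ^k$ and has square zero. As $X$ is smooth, the obstruction to extending to $C_k$ is a class in $H^1(C,\nu^*T_X\otimes\CQ^k)$. This class is invariant, hence zero. The extensions form an affine space under $H^0(C,\nu^*T_X\otimes\CQ^k)$, and the torus has a fixed point on this space. By induction we get an equivariant morphism $\hat\nu$ from the formal neighborhood of the zero section to $X$.

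Let $\varphi$ be the restriction of $\hat\nu$ to the formal fiber over a fixed point of $C$. Its derivative is nonzero, so lemma \ref{lemma:arc} yields an eigensection $s$ of some $L^m$ with $\varphi^*s$ of finite order $j\geq m\ell$. Let $i$ be the order of $\hat\nu^*s$ along $C$. The leading term of $\hat\nu^*s$ is a nonzero section of $\nu^*L^m\otimes\CQ^i$.

The torus $S$ acts on all fibers of $\nu^*L^m$ by one character $\lambda$, and on all fibers of $\CQ$ by one character $\alpha\neq0$. Computed from the leading term along $C$, the $S$-weight of $s$ is $\lambda+i\alpha$. Computed from $\varphi^*s$, it is $\lambda+j\alpha$. Hence $i=j$, and so $m\deg\nu^*L+j\deg\CQ\geq0$. This gives the claim if $\deg\CQ<0$; otherwise the claim is trivial.
\end{proof}

\begin{lemma}\label{lemma:splitting}
Let $\nu:\PP^1\to X$ be the normalization of a one-dimensional orbit closure $C$, and let $a$ be the largest degree of a line subbundle of $\nu^*T_X$. Then $a\leq\max\{2\rho,\ (L\cdot C)/\ell\}$.
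\end{lemma}
\begin{proof}
A torus-equivariant vector bundle on $\PP^1$ is a direct sum of equivariant line bundles \cite{Kum}. Split $\nu^*\Omega_X$ in this way, and let $\CQ$ be a summand of degree $-a$. If its fiber at $0$ has weight $\alpha$, then its fiber at $\infty$ has weight $\alpha'=\alpha-a\chi$. These are weights of $X$ at $\nu(0)$ and $\nu(\infty)$, respectively.

Suppose first that $\alpha\in\QQ\chi$. Write $\alpha=r\chi$ and $\alpha'=r'(-\chi)$. By lemma \ref{lemma:step}, $r,r'\leq\rho$, so $a=r+r'\leq2\rho$.

Now suppose that $\alpha\notin\QQ\chi$, so that $\alpha$ is nontrivial on $S=(\ker\chi)^0$. If the groups in lemma \ref{lemma:unobstructed} vanish, then $a\leq(L\cdot C)/\ell$. Otherwise there are $k\geq2$ and a summand $\CQ_1$ of $\nu^*\Omega_X$ with $H^1(\PP^1,\CQ_1^{-1}\otimes\CQ^k)^T\neq0$. Let $-b$ be the degree of $\CQ_1$, and let $\beta$ and $\beta'=\beta-b\chi$ be its weights at $0$ and $\infty$. The line bundle $\CQ_1^{-1}\otimes\CQ^k$ has degree $b-ka$. On $\PP^1\setminus\{\infty\}$ it has a generator $g$ of weight $k\alpha-\beta$, and its first cohomology has the \v{C}ech basis $z^{-r}g$, $1\leq r\leq ka-b-1$. One of these classes must be invariant. For this $r$ and for $r'=ka-b-r\geq1$ we get
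$$k\alpha=\beta+r\chi,\qquad k\alpha'=\beta'+r'(-\chi).$$
Lemma \ref{lemma:step} gives $r,r'\leq\rho(k-1)$. Since $b\leq a$, it follows that
$$(k-1)a\leq ka-b=r+r'\leq2\rho(k-1).\qedhere$$
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:diag}]
Let $t$ be the minimum in the statement, so that $t\rho\leq\ell$, and put $D=L\boxtimes L-tE$. The torus acts diagonally on $\widetilde{X\times X}$. By Borel's fixed point theorem applied to the Chow variety, every effective $1$-cycle is numerically equivalent to an invariant effective one. It is thus enough to show $D\cdot\Gamma\geq0$ for each irreducible invariant curve $\Gamma$. We may assume that $E\cdot\Gamma>0$. In particular $\Gamma$ is not contained in a fiber of $E\to X$.

Assume first that $\Gamma\not\subset E$. If $\Gamma$ is pointwise fixed, then its image in $X\times X$ lies in a product of two fixed components. These coincide, as the image meets $\Delta$. So $\Gamma\subset\widetilde{F\times F}$ for some $F$, and $D\cdot\Gamma\geq0$ because $t\leq\delta(L|_F)$.

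If instead $\Gamma$ is an orbit closure, let $(\nu_1,\nu_2):\PP^1\to X\times X$ be the normalization of its image. Only $0$ and $\infty$ can map to $\Delta$. If $0$ maps to $(x,x)$, its contribution to $E\cdot\Gamma$ is the least order of the functions $\nu_1^*x_i-\nu_2^*x_i$. This order is a number $r$ such that $r\chi$ is a weight at $x$. The points $x$ and $(x,x)$ have the same steps, so $r\leq\rho$ by lemma \ref{lemma:step} applied to $X\times X$. The same holds at $\infty$. If only one of the two points maps to $\Delta$, then $D\cdot\Gamma\geq\ell-t\rho\geq0$. If both do, then neither $\nu_i$ is constant, since a non-constant $\nu_i$ takes different values at $0$ and $\infty$. Then $D\cdot\Gamma\geq2\ell-2t\rho\geq0$.

Now assume that $\Gamma\subset E$. Its normalization comes with a non-constant map $\nu$ to $X$ and a line bundle quotient $\CQ$ of $\nu^*\Omega_X$, and
$$D\cdot\Gamma=2\deg\nu^*L+t\deg\CQ.$$
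If $\Gamma$ is an orbit closure, then so is its image $C\subset X$. Let $d$ be the degree of $\Gamma\to C$, and let $a$ be as in lemma \ref{lemma:splitting}. Then $-\deg\CQ\leq da$, and that lemma gives $ta\leq\max\{2\ell,L\cdot C\}\leq2L\cdot C$. Hence $D\cdot\Gamma\geq0$.

Finally, if $\Gamma$ is pointwise fixed, then $\nu$ maps to a fixed component $F$ of positive dimension, and $\CQ$ has a single weight $\alpha$. For $\alpha=0$, the bundle $\CQ$ is a quotient of $\nu^*\Omega_F$, so again $\Gamma\subset\widetilde{F\times F}$. For $\alpha\neq0$, no $k\alpha$ with $k\geq2$ is a weight along $F$, because $\rho<\infty$. Thus $\nu^*T_X\otimes\CQ^k$ has no invariant part. Lemma \ref{lemma:unobstructed} applies, and together with $t\leq\ell$ it gives $D\cdot\Gamma\geq0$.

This proves the inequality. For $\rho=1$, the opposite inequality follows from \eqref{eqn:seshadri} and $\delta(L)\leq\delta(L|_F)$.
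\end{proof}

\section{Generators and Relations}\label{sec:gen}
Let $B$ be an ample line bundle on $X$. We put
$$H=K_X+B,\qquad R_a=H^0(X,aH),\qquad R=\bigoplus_{a\geq0}R_a,\qquad V=R_1.$$
Recall that $R$ is \emph{Koszul} if $\Tor^R_i(\C,\C)$ is concentrated in degree $i$ for all $i$. It satisfies $N_p$ if the complex
$$R_{q-1}\otimes\Lambda^{i+1}V\to R_q\otimes\Lambda^iV\to R_{q+1}\otimes\Lambda^{i-1}V$$
is exact for all $0\leq i\leq p$ and $q\geq2$. Thus $N_0$ means generation in degree one.

The next proposition does not involve the torus. It is a version of the arguments in \cite{IM,Ina,LPP}; we prove it here in order to fix the constants.

\begin{prop}\label{prop:syz}
If $\delta(B)>(p+1)n$, then $R$ satisfies $N_p$. If $\delta(B)>2n$, then $R$ is Koszul. If $\delta(B)>n+1$, then $H$ is very ample and projectively normal.
\end{prop}

Consider a tree $G$ with vertex set $I$. An edge $e=\{v,w\}$ determines the partial diagonal $\Delta_e\subset X^I$ on which the factors $v$ and $w$ agree. Form the complex of sheaves
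$$\mathcal K_G^\bullet=\bigotimes_e\big[\CO_{X^I}\to\CO_{\Delta_e}\big],$$
each factor being placed in degrees $0$ and $1$.

\begin{lemma}\label{lemma:tree}
Suppose that all vertices of $G$ have valence at most $d$, where $d\geq1$ and $\delta(B)>dn$. Then for any positive integers $a_v$, the complex of global sections of $\mathcal K_G^\bullet\otimes\boxtimes_{v\in I}H^{a_v}$ is exact in positive degrees.
\end{lemma}
\begin{proof}
Write $\delta=\delta(B)$. By \eqref{eqn:seshadri}, the divisor $B-nE_x$ is nef and big on the blow-up of any point $x$, with exceptional divisor $E_x$. Kawamata--Viehweg vanishing gives $H^1(X,H\otimes\mathfrak m_x)=0$. So $H$ is globally generated, and in particular nef. By Kodaira vanishing, its positive powers have no higher cohomology. By the K\"unneth formula, neither do the terms of our complex of sheaves.

Since $G$ has no cycles, the $\Delta_e$ meet transversally: locally they are cut out by disjoint subsets of a coordinate system. Hence $\mathcal K_G^\bullet$ is a resolution of $\CI=\prod_e\CI_{\Delta_e}$. It remains to show that $\CI\otimes\boxtimes_vH^{a_v}$ has no higher cohomology.

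The blow-up $\pi:Z\to X^I$ of $\CI$ is, locally in the analytic topology, a product of an affine space and of copies of $\C^n$ blown up at the origin. So $Z$ is smooth, $K_Z=\pi^*K_{X^I}+(n-1)\sum E_e$, and $R\pi_*\CO(-\sum E_e)=\CI$, where $E_e$ is the preimage of $\Delta_e$. Let a subscript $v$ denote pullback from the factor $v$, and let $d_v$ be the valence of $v$. The divisor $\sum a_vH_v-\sum E_e-K_Z$ equals
$$\frac n\delta\sum_{e=\{v,w\}}(B_v+B_w-\delta E_e)+\sum_v\Big(\Big(1-\frac{nd_v}{\delta}\Big)B_v+(a_v-1)H_v\Big).$$
Each term of the first sum is pulled back from a nef class on $\widetilde{X\times X}$. The second sum is pulled back from an ample class on $X^I$. The total is nef and big, so Kawamata--Viehweg vanishing applies.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:syz}]
Let $i\leq p$ and $q\geq2$. Take for $G$ a star with $i+1$ leaves, with $a_v=q-1$ at the center and $a_v=1$ at the leaves. The symmetric group $\mathfrak S_{i+1}$ acts on the complex of lemma \ref{lemma:tree}. Its term of degree $j$ is induced from the representation $(R_{q-1+j}\otimes\mathrm{sgn})\otimes V^{\otimes(i+1-j)}$ of $\mathfrak S_j\times\mathfrak S_{i+1-j}$. The alternating part of the complex therefore has terms $R_{q-1+j}\otimes\Lambda^{i+1-j}V$, and its differentials are nonzero multiples of the Koszul differentials. Exactness at $j=1$ is the first claim.

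Next take for $G$ a path with $k$ vertices, and all $a_v=1$. A set of edges corresponds to a composition $k=c_1+\ldots+c_i$ into positive parts. It contributes $R_{c_1}\otimes\ldots\otimes R_{c_i}$ in degree $k-i$, and the differential multiplies adjacent factors. Up to the signs of the summands, this is the degree $k$ part of the reduced bar complex of $R$. By lemma \ref{lemma:tree} with $d=2$, we get $\Tor_i^R(\C,\C)_k=0$ for $i\neq k$.

Finally, let $\delta(B)>n+1$. By \eqref{eqn:seshadri}, $B$ has degree at least $n+2$ on every curve. Mori's cone theorem shows that $K_X+\frac{n+1}{n+2}B$ is nef, so $H$ is ample. An ample line bundle whose section ring is generated in degree one is very ample and projectively normal.
\end{proof}

We can now prove the main result in a slightly stronger, numerical form.

\begin{thm}\label{thm:main}
Let $B$ be an ample line bundle on a smooth projective $T$-variety $X$ of dimension $n$, and put
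$$t=\min\Big\{\frac{\ell(B)}{\rho(X)},\ \min_F\delta(B|_F)\Big\}.$$
The section ring of $K_X+B$ satisfies $N_p$ if $t>(p+1)n$, and is Koszul if $t>2n$. If $t>n+1$, then $K_X+B$ is very ample and projectively normal.

Moreover, $t\geq m/\rho(X)$ whenever $B=mL+N$, with $m\geq 1$, $N$ nef, and $L$ ample on $X$ and very ample on each fixed component.
\end{thm}
\begin{proof}
The first part combines theorem \ref{thm:diag} and proposition \ref{prop:syz}. For the second, note that $\ell(B)\geq m$ and $\delta(B|_F)\geq m\delta(L|_F)\geq m$.
\end{proof}

\begin{remark}
Some hypothesis on the fixed locus is necessary. The counterexamples of \cite[theorem 1.2]{CP} are projectivizations of a direct sum of two vector bundles on a surface. Scaling one summand is an equalized $\C^*$-action, so these varieties are non-resonant, and yet $K_X+(n+2)L$ is not projectively normal. Also, the bound $t>n+1$ for very ampleness cannot be lowered, as $\PP^n$ shows.
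\end{remark}

\section{Complexity One}\label{sec:one}
We now assume that $T$ acts effectively and has dimension $n-1$. The weights $\alpha_1,\ldots,\alpha_n$ at a fixed point $x$ then generate $M$. Up to sign, they satisfy a unique primitive integral relation $\sum r_i\alpha_i=0$.

\begin{defn}
The \emph{type} of $x$ is the list of nonzero coefficients $r_i$, considered up to order and a common sign.
\end{defn}

\begin{prop}\label{prop:type}
We have $\rho(x)=1$, with the following exceptions:
\begin{enumerate}
\item if $x$ has type $(a,-b)$ with $a>b\geq1$, then $\rho(x)=a$;
\item if $x$ has type $(k,-1,-r)$ with $r\geq k\geq2$, then $\rho(x)=r/(k-1)$.
\end{enumerate}
If $X$ is rational, then every fixed component is a point or a projective line.
\end{prop}
\begin{proof}
If one weight is zero, the others form a basis of $M$, and $\rho(x)=1$. The fixed component $F$ through $x$ is then a curve. Some one-parameter subgroup is positive on all nonzero weights, so $X$ has an open subset which is an affine space bundle over $F$ \cite{BB}. For rational $X$ this forces $F\cong\PP^1$.

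Assume now that all weights are nonzero. If two of them lie on a common ray, the type is $(a,-b)$ with $a\geq b\geq1$, and these weights are $b\gamma$ and $a\gamma$ for a step $\gamma$. The $n-1$ steps are linearly independent, and every weight is a multiple of one of them. So there is no relation as in \ref{item:three}, and $\rho(x)=a$.

If no two weights lie on a common ray, the steps are the weights themselves. A relation as in \ref{item:three} involves three distinct weights, and is primitive since one coefficient is $\pm1$. It exists exactly when the type is $(k,-1,-r)$ with $k\geq 2$ and $r\geq 1$. It raises $\rho(x)$ above one exactly when $r\geq k$.
\end{proof}

Together with theorem \ref{thm:main}, this yields:

\begin{cor}\label{cor:one}
Let $X$ be a smooth projective rational complexity-one $T$-variety of dimension $n$, with $L$ ample and $N$ nef. The section ring of $K_X+mL+N$ satisfies $N_p$ for $m>(p+1)\rho(X)n$, and is Koszul for $m>2\rho(X)n$. If no fixed point has one of the two exceptional types in proposition \ref{prop:type}, then $K_X+(n+2)L+N$ is very ample and projectively normal.
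\end{cor}

\begin{remark}
The type is visible in the divisorial polytope $(\Psi,\Box)$ of $(X,L)$; we use the notation of the smoothness criterion in \cite[section 3]{IS}. At a vertex of a graph lying over $v$ with $\deg\Psi(v)>0$, the quotient map is regular. The coefficients $r_i$ then have one sign, so $\rho(x)=1$. At a vertex $v$ of $\Box$ with $\deg\Psi(v)=0$, the primitive edge directions $e_1,\ldots,e_n$ of $\Delta(\Psi,P_1)$ form a basis of $M\times\ZZ$, and the $r_i$ are given by $(0,1)=\sum r_ie_i$. Thus only the vertices of degree zero enter into corollary \ref{cor:one}. The number of special fibers and the multiplicities occurring elsewhere are irrelevant.
\end{remark}

\begin{ex}
Fix $e\geq2$, and let $\Box=[0,1+e(e+1)/2]$. Let $\psi$ be the concave function on $\Box$ whose graph starts at the origin and has the successive edges
$$(1,0),\ (e,-1),\ (e-1,-1),\ \ldots,\ (1,-1).$$
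For distinct points $P_0,\ldots,P_e\in\PP^1$, put
$$\Psi(u)=\min\{1+3u,\ 3+2u\}\cdot P_0+\psi(u)\cdot(P_1+\ldots+P_e).$$
The degrees at the ends of $\Box$ are $1$ and $e+5$. Consecutive primitive edge directions of each graph form a lattice basis, and the first and last slopes are integral. By \cite[section 3]{IS}, $\Psi$ defines a smooth rational $\C^*$-surface $X$ with an ample line bundle $L$, and by the remark $\rho(X)=1$.

For $0<7m<e$ we have $\deg\lfloor m\Psi(2)\rfloor=7m-e<0$, so $mL$ has no section of weight $2m$. The fixed point given by the vertex $(2,7)$ over $P_0$ is therefore a base point of all these multiples, and the theorems of \cite{EL,BL} do not apply to them. Nevertheless, for every $e$ the bundle $K_X+4L$ is projectively normal, and $K_X+5L$ has a Koszul section ring.
\end{ex}

\begin{ex}
We close by showing that the factor $\rho(X)$ in theorem \ref{thm:diag} is essentially optimal. Let $\C^*$ act on $\PP^1\times\PP^1$ with weights $b$ and $b+1$ at a corner $x$. Let $C$ be the closure of a general orbit; it has multiplicity $b$ at $x$. Blow up fixed points over the opposite corner until the quotient map is regular there. Then repeatedly blow up the endpoint of $C$ other than $x$, at least once, until $C^2<0$. The resulting surface $X$ has $\rho(X)=b+1$, and the last exceptional curve $D$ satisfies $D\cdot C=1$.

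For $A$ ample, the divisor $A'=(-C^2)A+(A\cdot C)C$ has degree zero on $C$ and positive degree on every other curve. By Nakai's criterion, $L=D+jA'$ is ample for large $j$. Since $L\cdot C=1$, theorem \ref{thm:diag} and \eqref{eqn:seshadri} give
$$\frac1{b+1}\leq\delta(L)\leq\frac1b.$$
This limits the method only. We do not know whether $K_X+(n+2)L$ can fail to be projectively normal on a smooth complexity-one $T$-variety.
\end{ex}

\end{document}
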